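\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand\E{\mathbb E}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Returns to Scale in Experimentation\\ and the Tails of the Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} A decision maker runs a Gaussian experiment on an innovation and then chooses whether to adopt it. We ask how the value of the experiment varies with its size. The global answer was known for normal and for two-point priors, while general priors had been analyzed for very small and very large samples. We prove that under every log-concave prior the value is S-shaped: its marginal value has a single peak. We also prove that the value is strictly concave under every symmetric unimodal prior whose density decays no faster than the power $5/2$. This class contains the Student $t$ priors with at most $3/2$ degrees of freedom, at any location and scale. The two theorems give the structure of the optimal allocation of users across A/B tests at every budget. Both proofs work with the posterior of a decision maker who is just indifferent about adoption. We show that both conclusions can fail for Student $t$ priors with two degrees of freedom, and that a symmetric unimodal prior can generate any number of peaks.

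\newpage

\section{Introduction}\label{sec:intro}

Information need not have diminishing returns. A small sample rarely overturns a decision, so its marginal value can be zero \citep{RS84}. A large sample has already settled the decision, so its marginal value is again small \citep{MS02}. What happens between these extremes determines how much information is bought, and whether a fixed supply of observations should be spread over many decisions or concentrated on a few.

We study this question in the standard adoption problem. An innovation has an unknown payoff. The decision maker observes a sample mean with Gaussian noise and adopts if the posterior expected payoff is positive. Following \citet{ADMRW20}, we call the value of the sample, as a function of its size, the \emph{production function}.

Its global shape is known in two cases with closed forms. With a normal prior it is convex and then concave \citep{RS61,FP10,AMMV23}, and the same is true with two states \citep{KMS08}. For general priors, \citet{ADMRW20} determine its behavior as the sample size tends to zero and to infinity. Their conclusions about experimentation strategy therefore concern very small or very large budgets. \citet{SELT24} point out that the optimal allocation for general priors and budgets is left open by this work, and they give an algorithm to compute it. Their structural results again assume a normal prior. They note that these results would carry over to any prior whose production function is convex and then concave.

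This paper determines the global shape for two nonparametric classes of priors. Theorem~\ref{thm:thin} shows that the production function is convex and then concave for every log-concave prior. No symmetry or smoothness is required, so the theorem covers Laplace, logistic, uniform, skew-normal and truncated priors. Theorem~\ref{thm:fat} shows that sufficiently fat tails remove the convex region altogether. It covers every Student $t$ prior with between $1$ and $3/2$ degrees of freedom, however far its mean lies from zero. The prior that \citet{ADMRW20} estimate for the main metric at Bing, a Student $t$ with roughly $1.3$ degrees of freedom, is in this range. For such priors, splitting users equally across all ideas is optimal at every budget.

The proofs avoid computing the production function. Its curvature at a given sample size depends only on the critical value of the optimal test and on the posterior held at that critical value. For log-concave priors, we differentiate once more and use an inequality of \citet{CFM04} to show that the curvature is single crossing in the sample size. For fat-tailed priors, integration by parts expresses the curvature through the elasticity of the prior density, and a differential inequality controls the remaining term.

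Some restriction on the tails is needed in each theorem. For every number of degrees of freedom in $[2,3)$, there is a Student $t$ prior whose production function is neither concave nor S-shaped. Symmetry and unimodality alone put no bound on the number of peaks of the marginal value. Our results do not classify all priors. In particular, we do not settle concavity for Student $t$ priors with between $3/2$ and $2$ degrees of freedom, or the S-shape for those with $3$ or more.

Section~\ref{sec:examples} gives two examples and Section~\ref{sec:environment} sets up the model. Section~\ref{sec:main} states and proves the two theorems. Section~\ref{sec:reversals} contains the counterexamples, and Section~\ref{sec:applications} applies the theorems to the allocation of users and to the demand for information. Section~\ref{sec:literature} reviews earlier work and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

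\section{Motivating Examples}\label{sec:examples}

In both examples an innovation pays $\theta$ if adopted and $0$ otherwise. A sample of size $n$ reveals $\theta$ up to normal noise of variance $1/n$, and $f(n)$ is the resulting gain in expected payoff. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\begin{example}\label{ex:normal}
Let $\theta\sim N(c,s^2)$. Before the sample is drawn, the posterior mean is normal with mean $c$ and variance $\tau^2=s^4n/(1+s^2n)$. Hence $f(n)=\tau\varphi(c/\tau)+c\,\Phi(c/\tau)-c^+$, and differentiation gives
\[
\frac{2nf''(n)}{f'(n)}=\frac{c^2}{s^4n}-1-\frac{3s^2n}{1+s^2n}.
\]
The right-hand side is strictly decreasing. If $c\ne0$, it starts positive and ends negative, so returns first increase and then diminish. The first term is the squared critical value of the optimal test. The last term is three times the posterior variance, measured in units of the sampling variance.
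\end{example}

\begin{example}\label{ex:student}
Let $\theta$ have a Student $t$ distribution with $\alpha\in(1,3)$ degrees of freedom and a negative mean. Now even a very small sample can detect an exceptionally good innovation. \citet{ADMRW20} show that such samples are highly productive. We will use the following elementary version of their result.

\begin{lemma}\label{lem:smallfat}
Suppose that $\E|\theta|<\infty$, that $\E\theta\le0$, and that the density of $\theta$ is at least $C\theta^{-1-\alpha}$ for large $\theta$, where $C>0$ and $1<\alpha<3$. Then $f(n)/n\to\infty$ as $n\to0$.
\end{lemma}

The production function therefore cannot start with a convex region. The lemma says nothing about intermediate sample sizes, at which the experiment begins to distinguish among ordinary innovations.
\end{example}

The first example relies on conjugacy and the second on a limit. The general results require a way to sign $f''$ without either.

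\section{Environment}\label{sec:environment}

The payoff $\theta$ from adoption has a prior density $g$. Throughout, $\E|\theta|<\infty$, and the events $\theta>0$ and $\theta<0$ both have positive probability. We measure $\theta$ in units of the standard deviation of one observation. An experiment of size $n\ge0$ produces the test statistic
\[
X=\theta\sqrt n+\varepsilon,
\]
where $\varepsilon$ is standard normal and independent of $\theta$. The size $n$ is a real number.

\subsection{The Production Function}

The production function is
\[
f(n)=\E\bigl[\bigl(\E[\theta\mid X]\bigr)^+\bigr]-(\E\theta)^+ .
\]
Since $t^+-(-t)^+=t$, the priors of $\theta$ and $-\theta$ have the same production function. We may therefore assume $\E\theta\le0$ whenever convenient.

The next proposition collects standard facts. The formula for the marginal product appears, in different notation, in \citet{ADMRW20}.

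\begin{proposition}\label{prop:basic}
For each $n>0$ there is a unique $x(n)$ such that $\E[\theta\mid X]$ has the sign of $X-x(n)$. The functions $x$ and $f$ are infinitely differentiable on $(0,\infty)$. The function $f$ is bounded and continuous on $[0,\infty)$, with $f(0)=0$ and
\begin{equation}\label{eq:marginal}
f'(n)=\frac1{2\sqrt n}\int\theta^2\varphi\bigl(\theta\sqrt n-x(n)\bigr)g(\theta)\dd\theta>0 .
\end{equation}
\end{proposition}

We call $x(n)$ the \emph{critical value}. The proof is in Appendix~\ref{app:basic}.

\subsection{Returns to Scale}

We distinguish two shapes.
\begin{enumerate}[label=(\Roman*)]
\item The production function is \emph{S-shaped} if there is $\hat n\in[0,\infty)$ such that $f''>0$ on $(0,\hat n)$ and $f''<0$ on $(\hat n,\infty)$.
\item It has \emph{diminishing returns} if $f''<0$ on $(0,\infty)$. This is the case $\hat n=0$ of (I).
\end{enumerate}
Both properties concern the sign of
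\[
D(n)=\frac{2nf''(n)}{f'(n)},
\]
which is twice the elasticity of the marginal product.

\section{Main Results}\label{sec:main}

We first state the two theorems. We then describe the posterior through which both are proved, present one inequality for each class of priors, and complete the proofs.

\subsection{Log-Concave Priors}

A density is \emph{log-concave} if its logarithm is a concave function with values in $[-\infty,\infty)$. Its support may be bounded and it need not be differentiable.

\begin{theorem}\label{thm:thin}
If $g$ is log-concave, then $f$ is S-shaped. The inflection point $\hat n$ is positive if and only if $\E\theta\ne0$. On $(0,\hat n)$, the elasticity of $f'$ is strictly decreasing.
\end{theorem}

Two forces act on the marginal product as the sample grows. The critical value tends to become easier to reach, so that additional data are more likely to matter. At the same time, the decisions that remain in doubt are those with smaller stakes. Under a log-concave prior, once the second force dominates it does so for good.

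\subsection{Fat-Tailed Priors}

For the second class we bound the rate at which the density can fall.

\begin{definition}\label{def:fat}
The prior is \emph{fat-tailed} if $g$ is symmetric about some $c\in\mathbb R$ and, on $v>0$, the function $g(c+v)$ is nonincreasing and the function $v^{5/2}g(c+v)$ is nondecreasing.
\end{definition}

A Student $t$ density with $\alpha$ degrees of freedom, location $c$ and scale $s$ satisfies
\[
-v\,\frac{\mathrm d}{\mathrm dv}\log g(c+v)=\frac{(\alpha+1)v^2}{\alpha s^2+v^2}\in[0,\alpha+1).
\]
It is therefore fat-tailed for $1<\alpha\le3/2$. So is the density proportional to $(1+|\theta-c|/s)^{-1-\alpha}$, for the same values of $\alpha$. Any mixture of fat-tailed priors with a common center and a finite mean is also fat-tailed.

\begin{theorem}\label{thm:fat}
If the prior is fat-tailed, then $f$ has diminishing returns.
\end{theorem}

Under such a prior, a small experiment already identifies the most valuable innovations. Larger experiments identify less valuable ones. These are more numerous, but Definition~\ref{def:fat} limits how much more numerous they can be. The theorem shows that this limit rules out increasing returns at every sample size, and for every position of the center $c$ relative to the break-even point.

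\subsection{The Marginal Posterior}

Fix $n>0$ and write $x=x(n)$. The \emph{marginal posterior} is the law of $z=\theta\sqrt n$ given $X=x$. Its density is proportional to
\begin{equation}\label{eq:posterior}
g\bigl(z/\sqrt n\bigr)\,\varphi(z-x).
\end{equation}
We write $E$ for expectation under this law. All its moments are finite, and $Ez=0$ by the definition of $x$.

Let $m=Ez^2$. Because \eqref{eq:marginal} weights states by their square, we also use the weighted expectation $\langle h\rangle=E[z^2h]/m$. Define
\[
a=\langle z\rangle,\qquad b=\langle(z-a)^2\rangle,\qquad u=x-a,\qquad W=z^2-az-b .
\]
Note that $\langle W\rangle=0$. A dot denotes the operator $2n\,\mathrm d/\mathrm dn$.

\begin{lemma}[Curvature]\label{lem:curvature}
For every prior,
\begin{align}
D&=xu-b-1,\label{eq:D}\\
\dot D&=\langle W^2\rangle+u\langle zW\rangle-x^2-u^2-2b.\label{eq:Ddot}
\end{align}
\end{lemma}

In Example~\ref{ex:normal} we have $a=0$ and $b=3m$, and \eqref{eq:D} reduces to the formula given there. In general the marginal posterior is skewed, and the terms that involve $a$ and $\langle zW\rangle$ can have either sign.

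For a fat-tailed prior there is a second expression for $D$. Suppose that its center is $c\le0$, and put
\[
\gamma=-c\sqrt n\ge0,\qquad v=z+\gamma,\qquad \omega=u-\gamma .
\]
Thus $v$ is the standardized distance from the center. Its prior density $r$ is even. By Definition~\ref{def:fat}, $r$ is positive, and $\log r(v)$ is a Lipschitz function of $\log|v|$. The elasticity $\eta(v)=-vr'(v)/r(v)$ therefore exists almost everywhere, and $0\le\eta\le5/2$.

\begin{lemma}[Elasticity of the prior]\label{lem:stein}
For a fat-tailed prior with center $c\le0$, we have $x\ge0$ and
\begin{equation}\label{eq:stein}
E[\eta z]=\gamma+m\omega,\qquad D=\langle\eta\rangle-4+u\omega .
\end{equation}
\end{lemma}

Lemmas~\ref{lem:curvature} and~\ref{lem:stein} are proved in Appendix~\ref{app:posterior}.

\subsection{Two Moment Inequalities}

If $g$ is log-concave, the marginal posterior is a log-concave function times a standard normal density. For such laws the Poincar\'e inequality improves by a factor of two once the linear part of the test function is removed. The next lemma is a form of an inequality of \citet{CFM04}.

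\begin{lemma}\label{lem:poincare}
Let $z$ have density $e^{-\Psi}$, where $\Psi(z)-z^2/2$ is convex with values in $(-\infty,\infty]$. If $R$ is a polynomial with $ER=E[zR]=0$, then
\[
ER^2\le\tfrac12\Var(R').
\]
\end{lemma}

For fat-tailed priors we need a bound of a different kind. For $y\ge0$, let
\[
M_j(y)=\frac{\int v^jr(v)\varphi(v-y)\dd v}{\int r(v)\varphi(v-y)\dd v}
\]
be the $j$th posterior moment of $v$ when the observation lies at distance $y$ from the center. The marginal posterior corresponds to $y=x+\gamma$.

\begin{lemma}\label{lem:shrinkage}
For a fat-tailed prior and every $y\ge0$,
\[
M_1(y)\le\frac{M_3(y)}{M_2(y)}\qquad\text{and}\qquad y-\frac{M_3(y)}{M_2(y)}\le\frac1{\sqrt2}.
\]
\end{lemma}

The posterior mean under a fat-tailed prior can lie far below the observation. Lemma~\ref{lem:shrinkage} says that after weighting by $v^2$ this gap is bounded by a universal constant. Both lemmas are proved in Appendix~\ref{app:inequalities}.

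\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We first show that
\begin{equation}\label{eq:crossing}
D\ge0\quad\Longrightarrow\quad\dot D<0 .
\end{equation}
By \eqref{eq:posterior}, Lemma~\ref{lem:poincare} applies to the marginal posterior. Consider the polynomials
\[
Q=z^2-az-m,\qquad P=zW .
\]
Since $Ez=0$, $Ez^3=am$ and $\langle W\rangle=0$, both $P$ and $Q$ are orthogonal to $1$ and to $z$. With $A=b-m$,
\[
EQ^2=mA,\qquad EP^2=m\langle W^2\rangle,\qquad E[PQ]=E[z^2P]=m\langle zW\rangle .
\]
Applying Lemma~\ref{lem:poincare} to $Q$ gives $mA\le\frac12\Var(2z)=2m$. Hence $0\le A\le2$.

Next apply the lemma to $R=P+uQ/2$. Because $a+u=x$, the derivative $R'$ differs from $3Q+xz$ by a constant. So $\Var(R')=m(9A+x^2)$, and
\[
\langle W^2\rangle+u\langle zW\rangle+\frac{Au^2}4\le\frac{9A+x^2}2 .
\]
Substituting this in \eqref{eq:Ddot} and using the inequality of arithmetic and geometric means,
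\[
\dot D\le\frac{9A}2-2b-\frac{x^2}2-\Bigl(1+\frac A4\Bigr)u^2\le\frac{9A}2-2b-xu\sqrt{2+A/2}.
\]
If $D\ge0$, then $xu\ge1+b$ by \eqref{eq:D}. Since $b>A$, we obtain
\[
\dot D<\frac{5A}2-(1+A)\sqrt{2+A/2}.
\]
The right-hand side is negative for $0\le A\le2$, because
\[
(1+A)^2\Bigl(2+\frac A2\Bigr)-\Bigl(\frac{5A}2\Bigr)^2=2+\frac{A(2-A)(9-2A)}4>0 .
\]
This proves \eqref{eq:crossing}.

By \eqref{eq:crossing}, if $D(n_0)\le0$ then $D<0$ on $(n_0,\infty)$. Also, $D$ cannot be positive everywhere, since $f$ is increasing and bounded. So $\hat n=\inf\{n>0:D(n)\le0\}$ is finite, $D>0$ on $(0,\hat n)$, and $D<0$ on $(\hat n,\infty)$. Implication \eqref{eq:crossing} also shows that $D$ is strictly decreasing on $(0,\hat n)$.

Finally, a log-concave density has an exponential moment, so Lemma~\ref{lem:smallthin} in Appendix~\ref{app:basic} applies. If $\E\theta\ne0$, then $f(n)/n\to0$ as $n\to0$, and $f$ cannot be concave. If $\E\theta=0$, then $f(n)/n\to\infty$, and $f$ cannot be convex near $0$.
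\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
We may assume that $c\le0$. Suppose that $D\ge0$ at some $n>0$. We derive three bounds on $\omega$ that cannot hold together.

\emph{First bound.} By \eqref{eq:D} we have $xu>0$, and $x\ge0$ by Lemma~\ref{lem:stein}. Hence $u>0$. Since $\eta\le5/2$, the second identity in \eqref{eq:stein} gives $u\omega\ge3/2$, so $\omega>0$.

Put $\zeta=5/2-\eta$, so that $0\le\zeta\le5/2$. Since $Ez=0$, the first identity in \eqref{eq:stein} says that $m\omega=-\gamma-E[\zeta z]$. Using $u\omega=\omega^2+\gamma\omega$, the second identity becomes
\[
D=\omega^2-\frac32-\frac{\gamma^2+E[\zeta z(z+\gamma)]}m .
\]
As $z(z+\gamma)\ge-\gamma^2/4$, the last numerator is at least $3\gamma^2/8\ge0$. Therefore
\begin{equation}\label{eq:b1}
\omega\ge\sqrt{3/2}>6/5 .
\end{equation}

\emph{Second bound.} Since $Ez=0$, we have $Ez^+=\frac12E|z|\le\frac12\sqrt m$. Thus
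\[
2\sqrt{\gamma m\omega}\le\gamma+m\omega=E[\eta z]\le\tfrac52Ez^+\le\tfrac54\sqrt m,
\]
which gives
\begin{equation}\label{eq:b2}
\gamma\omega\le25/64 .
\end{equation}

\emph{Third bound.} Take $y=x+\gamma\ge0$ and let $U=y-M_3/M_2$. Here $M_1=\gamma$, $M_2=m+\gamma^2$ and $M_3=am+3\gamma m+\gamma^3$. It follows that
\[
U(m+\gamma^2)=yM_2-M_3=m(\omega-\gamma)+x\gamma^2 .
\]
Rearranging, and using $U-x=M_1-M_3/M_2$,
\[
m(\omega-\gamma-U)=\gamma^2\Bigl(M_1-\frac{M_3}{M_2}\Bigr).
\]
By Lemma~\ref{lem:shrinkage}, the right-hand side is nonpositive and $U\le1/\sqrt2$. Hence
\begin{equation}\label{eq:b3}
\omega\le\gamma+1/\sqrt2 .
\end{equation}

By \eqref{eq:b1} and \eqref{eq:b2}, $\gamma<1/3$. Then \eqref{eq:b3} gives $\omega<1/3+1/\sqrt2<6/5$, which contradicts \eqref{eq:b1}.
\end{proof}

\section{Reversals}\label{sec:reversals}

Between the two classes of priors, returns to scale can change direction more than once. We give two constructions, both proved in Appendix~\ref{app:reversals}.

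\subsection{Student Priors with Intermediate Tails}

\begin{proposition}\label{prop:student}
For every $\alpha\ge2$ there is a Student $t$ prior with $\alpha$ degrees of freedom and a negative mean such that $f''(n_0)>0$ for some $n_0>0$. If $\alpha<3$, this production function is not S-shaped.
\end{proposition}

Thus the exponent $5/2$ in Definition~\ref{def:fat} cannot be raised to $3$. The construction places the mean close to zero relative to the scale. The smallest experiments search for outliers and are very productive, by Lemma~\ref{lem:smallfat}. Somewhat larger experiments start to overturn the slightly pessimistic prior about ordinary innovations, and this produces increasing returns. For $2\le\alpha<3$, the behavior of $f$ near zero is therefore not a reliable guide to its shape at other sample sizes.

\subsection{Unimodal Priors}

\begin{proposition}\label{prop:peaks}
For every integer $J\ge1$ there is a symmetric unimodal prior with bounded support for which $f'$ has at least $J$ local maxima.
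\end{proposition}

Log-concavity in Theorem~\ref{thm:thin} therefore cannot be weakened to unimodality. The prior is a mixture of uniform distributions with a common center and widely separated widths. Each component becomes detectable at its own sample size and contributes a peak there.

\section{Extensions and Applications}\label{sec:applications}

We now derive the economic consequences of the two shapes. Given the theorems, the arguments are standard ones for convex--concave technologies \citep{G74}. They are written out in Appendix~\ref{app:applications}.

\subsection{Allocating Users across Experiments}

In the A/B testing problem of \citet{ADMRW20}, a firm has $N>0$ users and $I\ge2$ ideas whose payoffs are independent draws from $g$. It chooses $n_1,\dots,n_I\ge0$ with sum $N$ to maximize $\sum_if(n_i)$.

\begin{proposition}\label{prop:allocation}
If the prior is fat-tailed, or log-concave with mean zero, then $n_i=N/I$ is the unique optimum for every $N$.

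If the prior is log-concave with nonzero mean, then $f(n)/n$ has a unique maximizer $n^*$, which exceeds $\hat n$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $N\le n^*$, every optimum gives all users to one idea.
\item If $N\ge In^*$, the unique optimum is $n_i=N/I$.
\item For every $N$, an optimum has at most one $n_i$ in $(0,\hat n)$, and all the $n_i$ in $[\hat n,\infty)$ are equal.
\item If $n^*\le N\le In^*$, the optimal value lies between $\lfloor N/n^*\rfloor f(n^*)$ and $(N/n^*)f(n^*)$.
\end{enumerate}
\end{proposition}

The first statement shows that, for fat-tailed priors, the lean strategy of \citet{ADMRW20} is optimal without any restriction on the budget. The second shows that log-concave priors have an efficient scale $n^*$, as normal priors do. It also supplies the S-shape needed to extend Theorem~1 of \citet{SELT24} from normal to log-concave priors.

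\subsection{The Demand for Information}

Suppose instead that observations can be bought at a unit price $p>0$, so that the decision maker maximizes $f(n)-pn$.

\begin{proposition}\label{prop:demand}
If the prior is fat-tailed, demand is unique and positive at every price, and it is continuous and strictly decreasing in $p$.

If the prior is log-concave with nonzero mean, let $p^*=f(n^*)/n^*$. Demand is $0$ for $p>p^*$ and is $\{0,n^*\}$ at $p^*$. For $p<p^*$ it is unique, exceeds $n^*$, and is continuous and strictly decreasing in $p$.
\end{proposition}

The single jump that \citet{KMS08} find with two states thus occurs under every log-concave prior with nonzero mean. Fat tails eliminate it.

\subsection{Implementation Costs and Null Effects}

A fixed cost of implementation shifts the distribution of the net payoff. Both classes of priors are closed under shifts, so the theorems allow such costs, provided that adoption is still sometimes profitable and sometimes not.

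More generally, the expected payoff of an adoption rule depends on the prior only through the signed measure $\theta g(\theta)\dd\theta$. Mixing the prior with a point mass at zero therefore multiplies $f$ by a positive constant. Both theorems continue to hold when an arbitrary fraction of ideas have no effect, even though the resulting prior belongs to neither class.

\section{Related Literature}\label{sec:literature}

The paper draws on work on the value of information, on the design of experimentation programs, and on inequalities for log-concave measures.

\paragraph{The shape of the value of information.}
\citet{RS84} show that the marginal value of information can vanish at zero, which rules out concavity. \citet{CS02} and \citet{DG07} study the conditions behind this result. \citet{MS02} treat the opposite limit, in which information is cheap and samples are large. These results are local. Global results for Gaussian sampling were obtained from explicit formulas: by \citet{RS61} and \citet{FP10} for a normal prior, and by \citet{KMS08} for two states. \citet{W24} obtains concavity when a given amount of information is allocated optimally across experiments. We keep the sampling technology fixed and vary only the number of observations.

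\paragraph{Experimentation programs.}
\citet{ADMRW20} introduce the allocation problem of Section~\ref{sec:applications} and identify the role of the tails. They show that for small budgets the choice between many small tests and one large test turns on whether the tail index is below or above $3$. \citet{AMMV23} analyze normal priors in detail. \citet{SELT24} compute optimal allocations by dynamic programming and describe program-level returns under normal priors. These three papers are the closest to ours. Theorem~\ref{thm:fat} makes the small-budget conclusion of the first one global when the tail index is at most $3/2$. Proposition~\ref{prop:student} shows that it cannot be made global on the whole range below $3$.

\paragraph{Inequalities for log-concave measures.}
The variance bound used in Appendix~\ref{app:inequalities} is due to \citet{BL76}. Its improvement in Lemma~\ref{lem:poincare} comes from the proof of the Gaussian (B)-conjecture by \citet{CFM04}, and the proof we include is a one-dimensional version of theirs. Lemma~\ref{lem:stein} uses Gaussian integration by parts in the manner of \citet{S81}.

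\paragraph{Contribution.}
To our knowledge, Theorems~\ref{thm:thin} and~\ref{thm:fat} are the first results that sign the curvature of the production function at all sample sizes for nonparametric families of priors with nonzero mean. The new steps are the identities for the curvature in terms of the marginal posterior, the choice of the test polynomial that yields \eqref{eq:crossing}, and the bounds \eqref{eq:b1}--\eqref{eq:b3}.

\section{Conclusion}\label{sec:conclusion}

The tails of the prior govern returns to scale in experimentation at every sample size. A log-concave prior gives an S-shaped production function and, unless its mean is zero, an efficient scale for experiments. A symmetric unimodal prior that decays no faster than the power $5/2$ gives diminishing returns, so every idea should be tested. Between these classes the marginal product can rise and fall repeatedly.

Three questions remain. The largest tail index for which all Student $t$ priors have diminishing returns is located here only between $3/2$ and $2$. We have not determined whether Student $t$ priors with at least three degrees of freedom always give an S-shape. Finally, Proposition~\ref{prop:allocation} allows one tested idea to receive fewer users than the others, and we do not know whether this can happen at an optimum.

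\newpage
\appendix

\section{The Production Function and Small Samples}\label{app:basic}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
The posterior mean given $X=x$ has the sign of
\[
\int\theta e^{x\theta\sqrt n-n\theta^2/2}g(\theta)\dd\theta .
\]
This integral is continuous and strictly increasing in $x$. It tends to $\pm\infty$ as $x\to\pm\infty$, because the prior has mass on both sides of zero. So it has a unique zero $x(n)$.

For $j\ge0$, let
\[
I_j(n,x)=\int z^j\varphi(z-x)g(\theta)\dd\theta,\qquad z=\theta\sqrt n .
\]
The function $z^j\varphi(z-x)$ and all its derivatives in $(n,x)$ are bounded in $\theta$, locally uniformly in $(n,x)\in(0,\infty)\times\mathbb R$. Hence $I_j$ is smooth and may be differentiated under the integral. At $x=x(n)$ we have $I_1=0$ and $\partial_xI_1=I_2-xI_1>0$. By the implicit function theorem, $x(n)$ is smooth.

Adopting when $X>x(n)$ yields
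\[
f(n)+(\E\theta)^+=\int\theta\,\Phi\bigl(\theta\sqrt n-x(n)\bigr)g(\theta)\dd\theta .
\]
Its derivative is $I_2/(2n^{3/2})-x'(n)I_1/\sqrt n$. Since $I_1=0$, this is \eqref{eq:marginal}.

Clearly $0\le f\le\E|\theta|$ and $f(0)=0$. Finally, $|\Phi(\theta\sqrt n-x)-\Phi(-x)|\le\min\{1,|\theta|\sqrt n\}$ and $\Phi(-x)\E\theta\le(\E\theta)^+$. Thus $f(n)\le\E[|\theta|\min\{1,|\theta|\sqrt n\}]$, which tends to $0$ with $n$.
\end{proof}

When $\E\theta\le0$, the rule that adopts if $X>K$ gives a lower bound that we use twice. For every $K>0$,
\begin{equation}\label{eq:lower}
f(n)\ge\tfrac12\E\bigl[\theta\mathbf 1_{\{\theta\sqrt n\ge K\}}\bigr]-\Phi(-K)\,\E|\theta| .
\end{equation}
Indeed, this rule adopts with probability at least $1/2$ if $\theta\sqrt n\ge K$, and with probability at most $\Phi(-K)$ if $\theta<0$.

\begin{proof}[Proof of Lemma~\ref{lem:smallfat}]
Take $K=2\sqrt{\log(1/n)}$ in \eqref{eq:lower}. Then $\Phi(-K)\le n^2$. For small $n$, the first term is at least a positive constant times $n^{(\alpha-1)/2}K^{1-\alpha}$. Since $(\alpha-1)/2<1$, the claim follows.
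\end{proof}

\begin{lemma}\label{lem:smallthin}
Suppose that $\E e^{\lambda|\theta|}<\infty$ for some $\lambda>0$. As $n\to0$, the ratio $f(n)/n$ tends to $0$ if $\E\theta\ne0$ and to $\infty$ if $\E\theta=0$.
\end{lemma}

\begin{proof}
Suppose that $\E\theta<0$. By dominated convergence there is $y_0>0$ such that $\E[\theta e^{y_0\theta-n\theta^2/2}]<0$ for all small $n$. For these $n$ we have $x(n)\sqrt n>y_0$. Adoption then requires $\theta n+\varepsilon\sqrt n>y_0$, so
\[
f(n)\le\E\bigl[\theta\mathbf 1_{\{\theta>y_0/(2n)\}}\bigr]+\Phi\bigl(-y_0/(2\sqrt n)\bigr)\E|\theta|=o(n).
\]
The case $\E\theta>0$ follows by reflection.

If $\E\theta=0$, adopting when $X>0$ gives $f(n)\ge\E[\theta(\Phi(\theta\sqrt n)-1/2)]$. This lower bound is asymptotic to $\sqrt n\,\varphi(0)\E\theta^2$.
\end{proof}

\section{Identities for the Marginal Posterior}\label{app:posterior}

\begin{proof}[Proof of Lemma~\ref{lem:curvature}]
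Write $I_j=I_j(n,x(n))$, so that $\langle z^j\rangle=I_{j+2}/I_2$. For fixed $\theta$ we have $\dot z=z$. Hence
\[
\dot I_j=\int z^j\bigl[j+(x-z)(z-\dot x)\bigr]\varphi(z-x)g(\theta)\dd\theta .
\]
Since $I_1$ vanishes identically, the case $j=1$ gives $(x+\dot x)I_2=I_3$. That is,
\[
\dot x=a-x=-u .
\]
Consequently $(x-z)(z-\dot x)=xu+az-z^2=xu-b-W$, and
\begin{equation}\label{eq:Idot}
\frac{\dot I_{j+2}}{I_2}=(j+2+xu-b)\langle z^j\rangle-\langle z^jW\rangle\qquad(j\ge0).
\end{equation}
For $j=0$ this reads $\dot I_2/I_2=2+xu-b$. Since $f'=I_2/(2n^{3/2})$, we get $D=\dot I_2/I_2-3$, which is \eqref{eq:D}.

By \eqref{eq:Idot} and the quotient rule, applying the dot operator to $\langle z^j\rangle$ gives $j\langle z^j\rangle-\langle z^jW\rangle$. Put $C=\langle zW\rangle$. Because $z^2=W+az+b$, we have $\langle z^2W\rangle=\langle W^2\rangle+aC$. Using $b=\langle z^2\rangle-a^2$, we find
\[
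\dot a=a-C,\qquad \dot b=2b-\langle W^2\rangle+aC,\qquad \dot u=\dot x-\dot a=C-x .
\]
Therefore
\[
\dot D=\dot xu+x\dot u-\dot b=-u^2+x(C-x)-2b+\langle W^2\rangle-aC,
\]
which is \eqref{eq:Ddot}.
\end{proof}

For a fat-tailed prior, let $E_y$ denote expectation under the density proportional to $r(v)\varphi(v-y)$. For every polynomial $p$ and every $y$,
\begin{equation}\label{eq:parts}
E_y[\eta p]=E_y\bigl[(vp)'+(y-v)vp\bigr].
\end{equation}
To see this, integrate the derivative of $vp(v)r(v)\varphi(v-y)$ over each half-line. The boundary terms vanish at infinity. They also vanish at $0$, because $r$ is monotone and integrable on each half-line, which forces $vr(v)\to0$.

Since $r$ is even, we also have
\begin{equation}\label{eq:tanh}
E_y\bigl[v\bigm||v|\bigr]=|v|\tanh(y|v|).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
The marginal posterior of $v$ is $E_y$ with $y=x+\gamma$, and $E_yv=\gamma\ge0$. By \eqref{eq:tanh}, $y\ge0$. Moreover, $x=E_y[y-v]$ is a positive multiple of
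\[
\int_0^\infty w\,\varphi(w)\bigl[r(y-w)-r(y+w)\bigr]\dd w .
\]
This is nonnegative, because $|y-w|\le y+w$ and $r$ is nonincreasing in $|v|$.

Now use \eqref{eq:parts}, with $v=z+\gamma$ and $y-v=x-z$. For $p=z$,
\[
E[\eta z]=E\bigl[2z+\gamma+(x-z)(z+\gamma)z\bigr]=\gamma+(x-\gamma)m-am=\gamma+m\omega .
\]
For $p=z^2$,
\[
\langle\eta\rangle=3+\bigl\langle(x-z)(z+\gamma)\bigr\rangle=3+x\gamma+(x-\gamma)a-a^2-b=3+(\gamma+a)u-b .
\]
Hence $\langle\eta\rangle-4+u\omega=(a+u)u-b-1$, which equals $D$ by \eqref{eq:D}.
\end{proof}

\section{Proofs of the Moment Inequalities}\label{app:inequalities}

We use the following consequence of the inequality of \citet{BL76}. If $z$ has density $e^{-\Psi}$ and $\Psi(z)-\kappa z^2/2$ is convex for some $\kappa>0$, then
\begin{equation}\label{eq:BL}
\Var h(z)\le\kappa^{-1}E\bigl[h'(z)^2\bigr]
\end{equation}
for every continuously differentiable, square-integrable function $h$.

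\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Suppose first that $\Psi$ is smooth and that $\Psi''\ge1$ is bounded. Define
\[
h(z)=e^{\Psi(z)}\int_z^\infty Re^{-\Psi}=-e^{\Psi(z)}\int_{-\infty}^zRe^{-\Psi},
\]
so that $R=\Psi'h-h'$. Use the first expression to the right of the minimizer of $\Psi$ and the second to its left. In each case $\Psi''\ge1$ bounds $|h(z)|$ by $\int_0^\infty|R(z\pm w)|e^{-w^2/2}\dd w$. So $h$ grows at most polynomially, and so does $h'=\Psi'h-R$.

We may therefore integrate by parts, using $E[\Psi'k]=Ek'$ for $k=zh$, $k=Rh$ and $k=\Psi'h^2$. This gives, in turn,
\[
Eh=E[zR]=0,\qquad ER^2=E[R'h],\qquad ER^2=E\bigl[(h')^2+\Psi''h^2\bigr].
\]
The first and third identities, together with \eqref{eq:BL}, give $ER^2\ge2Eh^2$. The first and second give
\[
(ER^2)^2\le\Var(R')\,Eh^2\le\tfrac12\Var(R')\,ER^2,
\]
which proves the lemma in this case. Subtracting from an arbitrary polynomial $R$ its projection on the affine functions, we obtain
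\begin{equation}\label{eq:projected}
\Var R-\frac{\Cov(R,z)^2}{\Var z}\le\tfrac12\Var(R').
\end{equation}

For general $\Psi$, let $\varepsilon$ be an independent standard normal variable and let $\delta>0$. The variable $z+\delta\varepsilon$ has a smooth density $e^{-\Psi_\delta}$, with
\[
\Psi_\delta''(w)=\delta^{-2}-\delta^{-4}\Var(z\mid z+\delta\varepsilon=w).
\]
By \eqref{eq:BL} with $\kappa=1+\delta^{-2}$, the conditional variance is at most $\delta^2/(1+\delta^2)$. Hence $(1+\delta^2)^{-1}\le\Psi_\delta''\le\delta^{-2}$, and $(z+\delta\varepsilon)/\sqrt{1+\delta^2}$ is covered by the first case. Its moments converge to those of $z$ as $\delta\to0$. Thus \eqref{eq:projected} holds for $z$, and it implies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrinkage}]
By \eqref{eq:tanh}, for $y\ge0$ we have $M_3\ge0$ and
\[
M_3-M_1M_2=\Cov_y\bigl(|v|\tanh(y|v|),\,|v|^2\bigr)\ge0,
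\]
since both arguments of the covariance are nondecreasing in $|v|$. This is the first inequality.

Let $q=M_3/M_2\ge0$ and $U=y-q$. Differentiating in $y$ gives $q'=M_4/M_2-q^2$. Identity \eqref{eq:parts} with $p=v^2$ gives
\[
3M_2+yM_3-M_4=E_y[\eta v^2]\le\tfrac52M_2,
\]
so $M_4/M_2\ge1/2+yq$. Therefore
\begin{equation}\label{eq:riccati}
U'\le\tfrac12-yq+q^2=\tfrac12-qU,\qquad U(0)=0 .
\end{equation}
Wherever $U>y/2$, inequality \eqref{eq:riccati} gives $U'\le1/2$. Hence $U\le y/2$ for all $y\ge0$, which means that $q\ge U$. Wherever $U>1/\sqrt2$, inequality \eqref{eq:riccati} now gives $U'\le1/2-U^2<0$. Hence $U\le1/\sqrt2$ for all $y\ge0$.
\end{proof}

\section{Proofs for Section~\ref{sec:reversals}}\label{app:reversals}

\begin{proof}[Proof of Proposition~\ref{prop:student}]
Let $T$ be a standard Student $t$ variable with $\alpha\ge2$ degrees of freedom. For $n>0$, put $v=T\sqrt n$ and
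\[
M_j=\frac{\E[v^je^{2v-v^2/2}]}{\E[e^{2v-v^2/2}]},\qquad\gamma=M_1 .
\]
By symmetry, as in \eqref{eq:tanh}, $0<\gamma\le2M_2$. Consider the prior $\theta=T-\gamma/\sqrt n$, whose mean is negative. At sample size $n$ we have $z=v-\gamma$. Given $X=2-\gamma$, the posterior moments of $v$ are the $M_j$, and so the posterior mean of $z$ is zero. The critical value is therefore $x=2-\gamma$.

Let $n\to0$. By bounded convergence, the denominator of $M_j$ tends to $1$ and $M_2\to0$. We claim that $M_4/M_2\to0$. If $\alpha>2$, dominated convergence gives $M_2/n\to\E T^2$ and $M_4/n\to0$. If $\alpha=2$, Fatou's lemma gives $M_2/n\to\infty$. In that case the density of $v$ is at most a constant times $n|v|^{-3}$, so $M_4=O(n)$. This proves the claim.

It follows that $m=M_2-\gamma^2\sim M_2$ and $Ez^4\le8(M_4+\gamma^4)=o(M_2)$. Thus $a^2+b=\langle z^2\rangle\to0$, while $x\to2$. By \eqref{eq:D}, $D\to3$. Fix $n_0$ small enough that $D>0$ for the corresponding prior. Then $f''(n_0)>0$.

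If this production function were S-shaped, it would be convex on $[0,n_0]$, and $f(n)/n$ would stay bounded as $n\to0$. For $\alpha<3$ this contradicts Lemma~\ref{lem:smallfat}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peaks}]
Let $g_L$ be the uniform density on $[-1-L,-1+L]$. All priors in this proof are finite mixtures of such densities with $L\ge2$. They are symmetric and unimodal, with mean $-1$. For two such priors $g$ and $\tilde g$, the expected payoffs of any adoption rule differ by at most $\int|\theta|\,|g-\tilde g|$. The same bound therefore holds for $\sup_n|f_g(n)-f_{\tilde g}(n)|$.

Fix $\lambda>0$ with $\lambda<f_{g_2}(1)$. We construct, by induction on $J$, a prior and points
\[
n_1>n_1'>n_2>n_2'>\dots>n_J>n_J'>0
\]
such that $f(n_j)>\lambda n_j$ and $f(n_j')<\lambda n_j'$ for all $j$. For $J=1$, take $g_2$ and $n_1=1$, and obtain $n_1'$ from Lemma~\ref{lem:smallthin}.

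Suppose that $g$ has this property for $J$. For $\delta\in(0,1)$ and $L\ge4$, let
\[
\tilde g=(1-\delta/L)\,g+(\delta/L)\,g_L .
\]
For large $L$ we have $\int|\theta|\,|g-\tilde g|\le2\delta$. Fix $\delta$ so small that the $2J$ strict inequalities survive a change of $2\delta$ in $f$. Then fix $K>0$ such that
\[
\Phi(-K)\Bigl(\int|\theta|g+2\delta\Bigr)\le\delta/64,
\]
and put $n_{J+1}=4K^2/L^2$. For $L\ge4$ we have $\int_{L/2}^\infty\theta g_L\ge L/16$. So \eqref{eq:lower} gives
\[
f_{\tilde g}(n_{J+1})\ge\delta/32-\delta/64=\delta/64 .
\]
For large $L$, this exceeds $\lambda n_{J+1}$, and $n_{J+1}<n_J'$. Lemma~\ref{lem:smallthin} then provides $n_{J+1}'$, which completes the induction.

By the mean value theorem, $f'>\lambda$ somewhere in each interval $(n_j',n_j)$. Likewise, $f'<\lambda$ somewhere in each interval $(n_{j+1},n_j')$ and somewhere in $(0,n_J')$. Since $f$ is bounded, $f'<\lambda$ also somewhere beyond $n_1$. Hence $f'$ has at least $J$ local maxima.
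\end{proof}

\section{Proofs for Section~\ref{sec:applications}}\label{app:applications}

\begin{proof}[Proof of Proposition~\ref{prop:allocation}]
An optimum exists because $f$ is continuous. In the first case $f$ is strictly concave, by Theorems~\ref{thm:thin} and~\ref{thm:fat}, so the equal split is the unique optimum.

In the second case $\hat n>0$. The function $nf'(n)-f(n)$ tends to $0$ as $n\to0$, and its derivative is $nf''(n)$. It is therefore positive on $(0,\hat n]$ and strictly decreasing afterwards. It must become negative, since $f(n)/n\to0$ as $n\to\infty$. So it has a unique zero $n^*>\hat n$, and $f(n)/n$ is strictly increasing on $(0,n^*]$ and strictly decreasing on $[n^*,\infty)$.

For (i), each $n_i\le N\le n^*$ satisfies $f(n_i)\le n_if(N)/N$, with equality only if $n_i\in\{0,N\}$. Sum over $i$.

For (ii), the least concave majorant of $f$ is linear on $[0,n^*]$ and equals $f$ on $[n^*,\infty)$. Hence the tangent to $f$ at $N/I\ge n^*$ lies above $f$. It touches $f$ only at $N/I$ and, if $N/I=n^*$, at $0$. Summing the tangent bound over $i$ shows that the equal split is optimal. It also shows that an optimum uses only the sizes $0$ and $N/I$. Since the sizes add up to $N$, none of them is $0$.

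For (iii), two sizes in $(0,\hat n)$ could be moved apart at a strict gain, by strict convexity. Two different sizes in $[\hat n,\infty)$ could be averaged at a strict gain, by strict concavity.

For (iv), the upper bound follows from $f(n)\le nf(n^*)/n^*$. For the lower bound, give at least $n^*$ users to each of $\lfloor N/n^*\rfloor$ ideas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:demand}]
For a fat-tailed prior, $f'$ is continuous and strictly decreasing by Theorem~\ref{thm:fat}. It tends to $0$ at infinity because $f$ is bounded. It tends to $\infty$ at $0$ by Lemma~\ref{lem:smallfat}, applied with $\alpha=3/2$ after a reflection if necessary. Demand is therefore the inverse function of $f'$.

For a log-concave prior with nonzero mean, $f(n)\le p^*n$, with equality only at $0$ and $n^*$. This settles the prices $p\ge p^*$. If $p<p^*$ and $n<n^*$, then
\[
f(n)-pn\le(p^*-p)n<f(n^*)-pn^*,
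\]
so demand is at least $n^*$. On $[n^*,\infty)$, the function $f'$ decreases continuously and strictly from $p^*$ to $0$. Demand is the unique solution of $f'(n)=p$ in this interval.
\end{proof}

\end{document}
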